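\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}

\title{The $L$-functions of Gauss-Heilbronn sums\\ by formal power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract. }A short proof is given of Liu's theorem on the Newton
polygons of Gauss-Heilbronn sums. The Artin-Hasse series is replaced by
the ordinary exponential, and the theorem is reduced to a Vandermonde
determinant by identities between formal power series. A Stickelberger
congruence is obtained for every coefficient of the $L$-function.

\section{Introduction}

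Let $q=p^a$ be a power of a prime $p$, let $m\geq1$, and put
$d=p^{m-1}$. We write $\mu_n$ for the $n$-th roots of unity in
$\overline{\Q}_p$, and set $\Z_q=\Z_p[\mu_{q-1}]$ and
$\Q_q=\Q_p(\mu_{q-1})$. Denote by $\omega$ the Teichm\"uller lift, and
by $\sigma$ the Frobenius automorphism of the maximal unramified
extension of $\Q_p$. All characters take their values in
$\overline{\Q}_p$.

Choose a character $\Psi_0$ of $\Z_p/(p^m)$ of order $p^m$, and put
$\zeta=\Psi_0(1)$ and $\pi=\zeta-1$. Then $\pi$ is a uniformizer of
$\Z_q[\zeta]$, and $\ord_\pi(q)=a(p-1)d$. We identify the ring of Witt
vectors $W_m(\F_{q^k})$ with $\Z_{q^k}/(p^m)$ by
$(y_0,\cdots,y_{m-1})\mapsto\sum_i p^i\sigma^{-i}(\omega(y_i))$, and let
$\Psi_{q^k}$ be the composite of $\Psi_0$ with the trace to
$\Z_p/(p^m)$.

Let $\chi=\omega^{-s}$, $0\leq s\leq q-2$, be any character of
$\F_q^\times$, and expand
$$\frac{s}{q-1}=-\sum_{l\geq0}s_lp^l,\qquad 0\leq s_l\leq p-1.$$
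Thus $s=s_0+s_1p+\cdots+s_{a-1}p^{a-1}$ and $s_{l+a}=s_l$. The digits
$s_0,\cdots,s_{a-1}$ are not all equal to $p-1$.

Consider the Witt vector
$$f(x)=\sum_{i=0}^{m-1}V^i([c_ix])=(c_0x,\cdots,c_{m-1}x),
\qquad c_i\in\F_q,\ c_0=1.$$
Its Gauss-Heilbronn sums and their $L$-function are
$$S_k=\sum_{x\in\F_{q^k}^\times}
\chi(\mathrm{N}_{\F_{q^k}/\F_q}(x))\Psi_{q^k}(f(x)),\qquad
L_{f,\chi}(t)=\exp\Big(\sum_{k\geq1}S_k\frac{t^k}{k}\Big)
=\sum_{k\geq0}L_kt^k.$$
Put $c=\sum_ip^i\omega(c_i)\in1+p\Z_q$. As the trace is invariant under
$\sigma$, we have
\begin{equation}\label{sum}
S_k=\sum_{x\in\mu_{q^k-1}}x^{-s(1+q+\cdots+q^{k-1})}
\zeta^{\Tr_{\Q_{q^k}/\Q_p}(cx)}.
\end{equation}

\begin{theorem}\label{poly}
We have $L_k=0$ for $k>d$.
\end{theorem}

For $k\geq0$, define an integer $e_k$ and a $p$-adic unit
$\varepsilon_k$ by
$$e_k=a(p-1)\frac{k(k-1)}2+k(s_0+\cdots+s_{a-1}),\qquad
\varepsilon_k=\frac{(-1)^{k+ak(k-1)/2}}{(s_0!\cdots s_{a-1}!)^k}.$$
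The next theorem extends the Stickelberger congruence, which is the case
$k=m=1$. The case $k=1$, that of a single sum, was studied by Blache [B].

\begin{theorem}\label{cong}
We have $L_k\equiv\varepsilon_k\pi^{e_k}\pmod{\pi^{e_k+1}}$ for
$1\leq k\leq d$.
\end{theorem}

These two statements contain the main theorem of Liu [L, Theorem 1.3].

\begin{theorem}\label{main}
The function $L_{f,\chi}(t)$ is a polynomial of degree $p^{m-1}$. The
vertices of its Newton polygon for $\ord_q$ are
$$\Big(k,\ \frac{k(k-1)}{2p^{m-1}}
+\frac{k(s_0+\cdots+s_{a-1})}{ap^{m-1}(p-1)}\Big),
\qquad k=0,1,\cdots,p^{m-1}.$$
\end{theorem}

The proof in [L] rests on the Dwork cohomology of Liu-Wei [LWe]. The
simplest earlier proof that we know is the one Liu gave later
[L2, Theorem 4.10], for $c_1=\cdots=c_{m-1}=0$, with the $T$-adic sums
of Liu-Wan [LWa]. There the Artin-Hasse series is used to build a
completely continuous semilinear operator on Banach modules, and a Hodge
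bound is proved by restriction of scalars. The bound is shown to be
attained by means of the Hasse-Davenport relation and the classical
Stickelberger theorem, and the polynomiality of $L_{f,\chi}$ is quoted
from [L]. Related arguments were applied to towers of curves by
Davis-Wan-Xiao [DWX] and Ren [R].

From [LWa] we take the $C$-function, its integrality, and the remark
that an element of $T^e\Z_q[[T]]^\times$ has order $e$ at $T=\pi$. Our
point is that no integral splitting function is needed. Integrality
already comes from the Euler product, and the leading term of an element
of $\Z_q[[T]]$ may be computed in $\Q_q[[T]]$, where
$(1+T)^y=\exp(y\log(1+T))$. The ordinary exponential then gives the
leading terms exactly, so there is no bound to be proved and afterwards
shown to be sharp. Only finite matrices occur. We use neither the
Hasse-Davenport relation nor the Stickelberger theorem, and the
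references below serve only to give credit. The results of [L] on
general Witt vectors in several variables are neither used nor reproved.

\section{The Euler product}

In this section we expand the $L$-function over monic polynomials, as
Weil [W] did for Gauss sums, and deduce Theorem \ref{poly}.

Let $S_k(T)\in\Z_q[[T]]$ be the sum (\ref{sum}) with $1+T$ in place of
$\zeta$. Following [LWa], define
\begin{align*}
L(T,t)&=\exp\Big(\sum_{k\geq1}S_k(T)\frac{t^k}{k}\Big)
=\sum_{k\geq0}L_k(T)t^k,\\
C(T,t)&=\exp\Big(\sum_{k\geq1}\frac{S_k(T)}{1-q^k}\frac{t^k}{k}\Big)
=\sum_{k\geq0}C_k(T)t^k.
\end{align*}
Since $S_k(\pi)=S_k$, we have $L_k(\pi)=L_k$. The identity
$C(T,t)=L(T,t)C(T,qt)$ reads
\begin{equation}\label{rec}
(1-q^k)C_k(T)=L_k(T)+\sum_{j=1}^{k-1}q^jC_j(T)L_{k-j}(T),\qquad k\geq1.
\end{equation}

Let $G_k$ be the set of monic $g\in\F_q[X]$ of degree $k$ with
$g(0)\neq0$. If $g\in G_k$ has the roots $\alpha_1,\cdots,\alpha_k$,
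counted with multiplicity, put $\tau(g)=\sum_i\omega(\alpha_i)\in\Z_q$.
In the rest of this section $\Tr$ is the trace from $\Q_q$ to $\Q_p$.

\begin{lemma}\label{euler}
We have
$$L_k(T)=\sum_{g\in G_k}\chi((-1)^kg(0))(1+T)^{\Tr(c\tau(g))}.$$
\end{lemma}
{\it Proof. }Call the summand $\rho(g)$. Then $\rho(gh)=\rho(g)\rho(h)$.
If $\alpha\in\F_{q^k}^\times$ has minimal polynomial $g$ over $\F_q$,
the term of $S_k(T)$ indexed by $\omega(\alpha)$ is $\rho(g)^{k/\deg g}$.
Hence $L(T,t)=\prod_g(1-\rho(g)t^{\deg g})^{-1}$, where $g$ runs over
the monic irreducible polynomials other than $X$. Expanding the product
gives the lemma.

\medskip
As $1-q^k$ is a unit in $\Z_p$, that lemma and induction on (\ref{rec})
give the following.

\begin{corollary}\label{int}
All $L_k(T)$ and $C_k(T)$ lie in $\Z_q[[T]]$.
\end{corollary}

{\it Proof of Theorem \ref{poly}. }Let $k>d$. The additive group $\F_q$
acts freely on $G_k$ by $g\mapsto g_b=g+bX^{k-d}$, and $g_b(0)=g(0)$.
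The polynomial $A_g=\prod_i(1-\omega(\alpha_i)X)\in\Z_q[X]$ has constant
term $1$ and reduces modulo $p$ to $X^kg(1/X)$. So
$A_{g_b}\equiv A_g+\omega(b)X^d\pmod p$, and therefore
$$A_{g_b}\equiv A_g\cdot(1+\omega(b)X^d)(1+pXh)\pmod{X^{d+1}}$$
for some $h\in\Z_q[X]$. Take formal logarithms and compare the
coefficients of $X^d$. That of $\log A_g$ is
$-\sum_i\omega(\alpha_i)^d/d=-\sigma^{m-1}(\tau(g))/d$. That of
$\log(1+pXh)$ lies in $p\Z_q$, because $p^n/n\in p\Z_p$ for all
$n\geq1$. Hence
$$\sigma^{m-1}(\tau(g_b)-\tau(g))\equiv-d\,\omega(b)\pmod{p^m}.$$
Since $c\equiv1\pmod p$, it follows that
$$\zeta^{\Tr(c\tau(g_b))}
=\zeta^{\Tr(c\tau(g))}\,(\zeta^d)^{-\Tr(\omega(b))}.$$
As $\zeta^d$ has order $p$, the last factor is a nontrivial additive
character of $b\in\F_q$. So at $T=\pi$ each orbit contributes $0$ to the
sum in Lemma \ref{euler}. This proves the theorem.

\section{The formal trace formula}

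We express $C(T,t)$, modulo any given power of $T$, as the determinant
of a finite matrix.

Put $z=\log(1+T)$, so that $\Q_q[[T]]=\Q_q[[z]]$. The variable $z$ is
purely formal and will never be specialized. For integers $l,i,j\geq0$,
define
$$M_l(i,j)=z^{(p-1)i+s_l}\,
\frac{\sigma^l(c)^{pi-j+s_l}}{(pi-j+s_l)!},$$
with the convention that $1/n!=0$ for $n<0$. This depends on $l$ only
modulo $a$. Given $r\geq1$, let $M_l$ be the matrix
$(M_l(i,j))_{0\leq i,j<r}$, and let $M=M_{a-1}\cdots M_1M_0$.

The following is a formal variant of the trace formula of Dwork [D]. The
integers $u_l$ in its proof are the carries of an addition modulo
$p^N-1$, a familiar device in work on digit sums (see [HX]).

\begin{prop}\label{trace}
For every $k\geq1$, we have
$S_k(T)\equiv(q^k-1)\Tr(M^k)\pmod{z^r}$ in $\Q_q[[z]]$.
\end{prop}
{\it Proof. }Put $N=ak$, and read the index $l$ modulo $N$. The term of
$S_k(T)$ indexed by $x\in\mu_{p^N-1}$ is
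$$\prod_{l=0}^{N-1}x^{-s_lp^l}\exp\big(z\sigma^l(c)x^{p^l}\big).$$
Expanding the exponentials and summing over $x$, we get
$$\frac{S_k(T)}{q^k-1}=\sum_{(n_l)}\ \prod_{l=0}^{N-1}
\frac{(z\sigma^l(c))^{n_l}}{n_l!},$$
where $(n_l)$ runs over the elements of $\Z_{\geq0}^N$ for which $p^N-1$
divides $\sum_{l=0}^{N-1}(n_l-s_l)p^l$.

For any $(n_l)\in\Z_{\geq0}^N$, the cyclic system
$$n_l=pu_{l+1}-u_l+s_l,\qquad l\in\Z/(N),$$
has the unique rational solution
$$u_l=\frac1{p^N-1}\sum_{j=0}^{N-1}(n_{l+j}-s_{l+j})p^j.$$
We have $u_l>-1$, since the digits $s_j$ are not all $p-1$. The
divisibility condition says that $u_0$ is an integer, and the system
then shows in turn that $u_{N-1},\cdots,u_1$ are integers. So the tuples
$(n_l)$ in the sum correspond bijectively to the tuples
$(u_l)\in\Z_{\geq0}^N$ with all $pu_{l+1}-u_l+s_l\geq0$. Using
$\sum_ln_l=\sum_l((p-1)u_{l+1}+s_l)$ and our convention on factorials,
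we obtain
$$\frac{S_k(T)}{q^k-1}=\sum_{(u_l)\in\Z_{\geq0}^N}\
\prod_{l=0}^{N-1}M_l(u_{l+1},u_l).$$
The terms with some $u_l\geq r$ are divisible by $z^r$. The others add
up to $\Tr(M_{N-1}\cdots M_0)=\Tr(M^k)$, as required.

\medskip
Since $\det(1-tM)=\exp(-\sum_{k\geq1}\Tr(M^k)t^k/k)$, we deduce the
following.

\begin{corollary}\label{det}
We have $C(T,t)\equiv\det(1-tM)\pmod{z^r}$ in $\Q_q[[z]][[t]]$.
\end{corollary}

\section{The leading terms}

This section is devoted to the following proposition.

\begin{prop}\label{lead}
For every $k\geq1$, we have $C_k(T)=T^{e_k}U_k(T)$ with
$U_k(T)\in\Z_q[[T]]$ and $U_k(0)\equiv\varepsilon_k\pmod p$.
\end{prop}

We need one determinant. It is treated in [L, \S5] by a recursive
elimination, and for $b=0$ by Schmidt [S] through Young tableaux. We use
instead the classical reduction of such determinants to that of
Vandermonde.

\begin{lemma}\label{vdm}
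For $0\leq b\leq p-1$ and $k\geq1$, we have
$$\det\Big(\frac1{(pi-j+b)!}\Big)_{0\leq i,j<k}
=\prod_{i=0}^{k-1}\frac{p^i\,i!}{(pi+b)!}.$$
This is a $p$-adic unit, congruent to $(-1)^{k(k-1)/2}(b!)^{-k}$ modulo
$p$.
\end{lemma}
{\it Proof. }Put $x_i=pi+b$ and multiply the $i$-th row by $x_i!$. The
$(i,j)$ entry becomes $x_i(x_i-1)\cdots(x_i-j+1)$, also when $j>x_i$.
This is a monic polynomial of degree $j$ in $x_i$, so the determinant
becomes $\prod_{i'<i}(x_i-x_{i'})=\prod_ip^i\,i!$. Finally,
$(pi+b)!/(p^i\,i!)$ is the product of the integers in $[1,pi+b]$ that
are prime to $p$. By Wilson's theorem it is congruent to $(-1)^ib!$
modulo $p$, whence the lemma.

\medskip
{\it Proof of Proposition \ref{lead}. }Take $r>\max(k,e_k)$. The
coefficient of $(-t)^k$ in $\det(1-tM)$ is the sum of the principal
$k\times k$ minors of $M$. By Corollary \ref{det} and the Cauchy-Binet
formula,
$$(-1)^kC_k(T)\equiv\sum_{I_0,\cdots,I_{a-1}}\ \prod_{l=0}^{a-1}
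\det\big(M_l(i,j)\big)_{i\in I_{l+1},\,j\in I_l}\pmod{z^r},$$
where the $I_l$ run over the $k$-element subsets of $\{0,\cdots,r-1\}$,
and $I_a=I_0$. The $i$-th row of $M_l$ is $z^{(p-1)i+s_l}$ times a row
of constants. So each term of the sum is a constant times $z^e$, where
$$e=k(s_0+\cdots+s_{a-1})+(p-1)\sum_{l=0}^{a-1}\sum_{i\in I_l}i.$$
We have $e=e_k$ if all $I_l$ are equal to $\{0,\cdots,k-1\}$, and
$e>e_k$ otherwise. As $z\equiv T\pmod{T^2}$, it follows that
$C_k(T)=T^{e_k}U_k(T)$, with $U_k(T)\in\Q_q[[T]]$ and
$$U_k(0)=(-1)^k\prod_{l=0}^{a-1}
\det\Big(\frac{\sigma^l(c)^{pi-j+s_l}}{(pi-j+s_l)!}\Big)_{0\leq i,j<k}.$$
Remove the factor $\sigma^l(c)^{pi+s_l}$ from the $i$-th row and the
factor $\sigma^l(c)^{-j}$ from the $j$-th column. These factors lie in
$1+p\Z_q$, so Lemma \ref{vdm} gives
$U_k(0)\equiv\varepsilon_k\pmod p$. The coefficients of $U_k(T)$ are
coefficients of $C_k(T)$, so they lie in $\Z_q$ by Corollary \ref{int}.
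This finishes the proof.

\section{The Newton polygon}

It remains to set $T=\pi$.

\medskip
{\it Proof of Theorem \ref{cong}. }By Proposition \ref{lead}, we have
$C_j(\pi)\equiv\varepsilon_j\pi^{e_j}\pmod{\pi^{e_j+1}}$ for all
$j\geq1$. Let $1\leq k\leq d$, and assume the theorem for the smaller
indices. For $0<j<k$ we have $e_j+e_{k-j}=e_k-a(p-1)j(k-j)$. As
$\ord_\pi(q)=a(p-1)d$, this gives
$$\ord_\pi\big(q^jC_j(\pi)L_{k-j}\big)=e_k+a(p-1)j(d-k+j)>e_k.$$
So (\ref{rec}) at $T=\pi$ yields
$$L_k\equiv(1-q^k)C_k(\pi)\equiv\varepsilon_k\pi^{e_k}
\pmod{\pi^{e_k+1}},$$
which completes the induction.

\medskip
{\it Proof of Theorem \ref{main}. }By Theorems \ref{poly} and
\ref{cong}, $L_{f,\chi}(t)$ is a polynomial of degree exactly $d$, and
$$\ord_q(L_k)=\frac{e_k}{a(p-1)d}
=\frac{k(k-1)}{2d}+\frac{k(s_0+\cdots+s_{a-1})}{ad(p-1)},
\qquad 0\leq k\leq d.$$
The right side is a strictly convex function of $k$. Hence every point
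$(k,\ord_q(L_k))$ is a vertex of the Newton polygon, and the theorem
follows.

\begin{thebibliography}{DWX}
\bibitem[B]{B} R. Blache, A Stickelberger theorem for $p$-adic Gauss
sums, Acta Arith. 118 (2005), 11--26.
\bibitem[DWX]{DWX} C. Davis, D. Wan and L. Xiao, Newton slopes for
Artin-Schreier-Witt towers, arXiv:1310.5311.
\bibitem[D]{D} B. Dwork, On the rationality of the zeta function of an
algebraic variety, Amer. J. Math. 82 (1960), 631--648.
\bibitem[HX]{HX} H. D. L. Hollmann and Q. Xiang, A proof of the Welch
and Niho conjectures on cross-correlations of binary $m$-sequences,
Finite Fields Appl. 7 (2001), 253--286.
\bibitem[L]{L} C. Liu, The $L$-functions of twisted Witt extensions,
arXiv:math/0409314.
\bibitem[L2]{L2} C. Liu, $T$-adic exponential sums under diagonal base
change, arXiv:0909.1111.
\bibitem[LWa]{LWa} C. Liu and D. Wan, $T$-adic exponential sums over
finite fields, arXiv:0802.2589.
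\bibitem[LWe]{LWe} C. Liu and D. Wei, The $L$-functions of Witt
coverings, Math. Z. 255 (2007), 95--115.
\bibitem[R]{R} R. Ren, Newton slopes for twisted Artin-Schreier-Witt
towers, arXiv:1704.07017.
\bibitem[S]{S} M. Schmidt, A determinant of the Artin-Hasse exponential
coefficients, arXiv:2106.06084.
\bibitem[W]{W} A. Weil, Numbers of solutions of equations in finite
fields, Bull. Amer. Math. Soc. 55 (1949), 497--508.
\end{thebibliography}

\end{document}
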